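\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\HT}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Xhat}{\hat X}
\newcommand{\Rhat}{\hat R}
\newcommand{\Xpre}{\widetilde X^{\rm pre}}

\title{A Short Proof of Nonadaptive Sparse Fourier Recovery\\
in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

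\begin{abstract}
Let $G=(\Z/2^a\Z)^d$ and $N=|G|$. Cheraghchi and Lyu recently proved
that, given a constant-factor estimate of the tail norm, one can find a
$(1+\eps)$-approximate best $k$-sparse Fourier approximation of any
signal on $G$ from $O(k\eps^{-2}\log N\log(k/\eps))$ nonadaptive queries
in $\mathsf{poly}(k\eps^{-1}\log N)$ exact operations. We give a simpler
proof of this theorem, including its $\ell_\infty/\ell_2$ guarantee, and
obtain a smaller operation count. Two changes produce the
simplification. Frequency buckets are tested against a uniformly random
threshold, and the search reads a block of bits at each step. A union
bound then replaces the supermartingale analysis, the located
frequencies need no verification, and every search draws on one sequence
of independent, identically distributed probes.
\end{abstract}

\section{Introduction}

Let $a,d\geq1$, $G=(\Z/2^a\Z)^d$, and $N=|G|$. These groups range from
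cyclic groups ($d=1$) to Boolean cubes ($a=1$). Their characters are
$\chi_f(t)=\exp(2\pi\mathrm i\langle f,t\rangle/2^a)$ for $f\in G$, and a
signal $X\colon G\to\C$ expands as
\[
  X=\sum_{f\in G}\Xhat(f)\chi_f,\qquad
  \Xhat(f)=\E_{t\in G}X(t)\conj{\chi_f(t)}.
\]
A sparse Fourier transform approximates $\Xhat$ from few values of $X$,
in time far below $N$. Its error is compared with the tail norm
$\sigma_k(\Xhat)_2=\norm{\Xhat-\HT_k(\Xhat)}_2$, where $\HT_k$ keeps $k$
coordinates of largest modulus and sets the rest to zero. The algorithm
is \emph{nonadaptive} if it chooses all its query points before seeing
any value.

\subsection{Main result and related work}

We prove the main theorem of Cheraghchi and Lyu
\cite[Theorem~1]{CL26} in the following form.

\begin{theorem}[Nonadaptive sparse Fourier recovery]\label{thm:main}
Fix $c\geq1$, and let $2\leq k<N$ and $0<\eps\leq1/2$. Let
$X\colon G\to\C$ be any fixed signal and put $\sigma=\sigma_k(\Xhat)_2$.
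Given query access to $X$ and a number $B\in[\sigma,c\sigma]$, a
randomized nonadaptive algorithm computes a vector $\Xpre$ with
$O(k/\eps^2)$ nonzero coordinates and returns
$\widetilde X=\HT_k(\Xpre)$. With probability at least $9/10$, both
\[
  \norm{\Xhat-\Xpre}_\infty\leq\frac{\eps\sigma}{\sqrt k}
  \qquad\text{and}\qquad
  \norm{\Xhat-\widetilde X}_2^2\leq(1+\eps)\sigma^2
\]
hold. Every execution makes at most
$\min\{N,O(k\eps^{-2}\log N\log(k/\eps))\}$ queries and performs
\[
  O\!\left(\left(\frac{k^3}{\eps^6}
   +\frac{k^{9/4}}{\eps^{9/2}}(\log N)^{9/4}\right)
   \log\frac k\eps\right)
\]
exact operations. The implied constants depend only on $c$.
\end{theorem}

The operation count in \cite{CL26} is the larger quantity
$O(k^{7/2}\eps^{-7}(\log N)^{9/4}\log(k\eps^{-1}\log N))$. The model and
all other assertions are the same. In particular, $\sigma$ may be zero,
and nothing is assumed about the range of the coefficients.

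Searching for large Fourier coefficients by their prefixes goes back to
Goldreich and Levin \cite{GL89} and to Kushilevitz and Mansour
\cite{KM93}. Filter-based algorithms are nearly optimal in one dimension
\cite{HIKP12}, but the bounds for their multidimensional versions grow
exponentially with $d$ \cite{IK14,Kap16}. Nakos, Song, and Wang
\cite{NSW19} use $O(k\log k\log N)$ samples in every dimension, with a
bounded signal-to-noise ratio and time nearly linear in $N$. Kapralov,
Velingker, and Zandieh \cite{KVZ19} achieve time
$\mathsf{poly}(k\log N)$ for exactly sparse spectra by adaptive sampling.
To our knowledge, \cite{CL26} contains the only earlier proof of the
guarantees in Theorem~\ref{thm:main}.

Several ideas below are taken from \cite{CL26}: the average-magnitude
statistic, the use of three group means to square an error probability,
the least-squares bound on the residual norm, and the threshold rule with
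its geometric charging argument. We prove everything we need about them.
What we replace is the locator and the construction that makes it
nonadaptive; see Table~\ref{tab:comparison}. Our only nonelementary tool
is the matrix Chernoff inequality, which \cite{CL26} also uses.

The replacements have precedents of their own. Reading a block of bits at
a time to avoid a $\log\log N$ loss appears in Hassanieh, Indyk, Katabi,
and Price \cite{HIKP12}, who credit \cite{GLPS10}. Our random threshold
is a randomized form of Levin's economical work investment strategy (see
\cite{Gol14}), and random sample sizes are familiar from Monte Carlo
debiasing \cite{McL11}. Sums of absolute correlations over subcubes were
used earlier to list decode Reed--Muller codes \cite{DKT07}.

\begin{table}[ht]
\centering
\caption{The parts of the original proof that are replaced or removed.}
\label{tab:comparison}
\smallskip
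\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}Xp{0.33\textwidth}@{}}
\toprule
In \cite{CL26} & Here\\
\midrule
A schedule of anchors at every dyadic resolution, followed by a majority
of five repetitions (Section~4.1) & One random threshold per probe\\
Node potentials, two supermartingale arguments, and Ville's inequality
(Section~4.2) & A union bound\\
Independent verification of the leaves (Section~4.2) & Not needed\\
A query set for each depth, repetition, and resolution, with capacity and
simulation lemmas (Section~7) & One i.i.d.\ sequence of probes\\
A threshold floor, a separate zero-tail case, and a full-FFT branch
(Sections~6 and~8) & Not needed\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Limitations.}
We do not treat the two variants in \cite{CL26} that dispense with the
tail estimate. The query bound keeps its factor $\log(k/\eps)$, and we
make no claim about finite precision.

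\subsection{Overview of techniques}

Put $n=\log N$, and think of $s$ as $k/\eps^2$. The algorithm repeatedly
locates the large frequencies of a residual $R$ and removes them by least
squares. A call to the locator has a threshold $T$ and a cost parameter
$\kappa$ with $\norm{\Rhat}_2^2\leq\kappa T^2$. It must tell apart the
prefixes $v$ for which a statistic $F_v=\E_t|h_v(t)|$ is well above $T$
from those for which it is at most $T$. Each value $h_v(t)$ is itself an
average of values of $R$.

\emph{A random threshold.}
Since $F_v=\int_0^\infty\Pr_t[|h_v(t)|>x]\,dx$, the value $|h_v(t)|$
exceeds a uniformly random threshold in $(0,\lambda]$ with probability
about $F_v/\lambda$. We take $\lambda=4\kappa T$. To compare $|h_v(t)|$
with the threshold $\lambda u$, it suffices to use $O(1/u)$ samples. With
$u$ on a grid of mesh $\Theta(1/s)$, a comparison therefore costs
$O(\log s)$ samples on average. Testing a prefix amounts to counting the
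comparisons that succeed.

\emph{Blocks of bits.}
With $O(\kappa\log(sn))$ comparisons, a test errs with probability
$1/\mathsf{poly}(sn)$. Paying for this accuracy at each of $n$ bits would
be too expensive. However, all prefixes of one length share their
samples. We can thus extend prefixes by $\frac14\log(sn)$ bits at a time,
which divides the number of steps by the same logarithm. With high
probability the resulting search makes no mistake at all.

\emph{One sequence of probes.}
The distribution of the sample points does not depend on $R$, $T$, or
$\kappa$. Each call simply takes the next probes from a sequence queried
in advance. The values of $\kappa$ sum to $O(s)$, so
$O(sn\log s)$ queries suffice.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts.
Sections~\ref{sec:projections} and~\ref{sec:locator} build the locator,
and Section~\ref{sec:ls} bounds the residual norm.
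Section~\ref{sec:recovery} combines them into a coordinatewise recovery
algorithm, from which Section~\ref{sec:main} deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and computational model}

Logarithms are binary, and $n=\log N=ad$. For a signal $R$, write
$\norm R=(\E_t|R(t)|^2)^{1/2}$. By Parseval's identity,
$\norm R=\norm{\Rhat}_2$. For $S\subseteq G$, let $V_S$ be the span of
$\{\chi_f:f\in S\}$, and let $X_S=\sum_{f\in S}\Xhat(f)\chi_f$.

We count operations as in \cite[Section~2.3]{CL26}. Arithmetic in
$\Z/2^a\Z$ and in $\C$, real comparisons, square roots, and fair random
bits cost one operation each, and $e^{2\pi\mathrm i/2^a}$ is given.
Drawing a group element from its bits, adding or comparing two elements,
and evaluating a character each take $O(n)$ operations. Rounding a real
number $x\geq1$ takes $O(\log 2x)$ operations.

\subsection{Probability tools}

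\begin{lemma}[Binomial tails]\label{lem:binomial}
Let $W$ be binomial and $r>0$. If $\E W\leq2r$, then
$\Pr[W\geq4r]\leq2^{-r}$. If $\E W\geq8r$, then $\Pr[W<4r]\leq2^{-r}$.
\end{lemma}

\begin{proof}
We have $\E2^W\leq e^{\E W}$ and $\E2^{-W}\leq e^{-\E W/2}$. Markov's
inequality bounds the two probabilities by $(e^2/16)^r$ and
$(16/e^4)^r$.
\end{proof}

\begin{lemma}[Median of means]\label{lem:median}
Let $\xi$ be a complex random variable with $\E|\xi|^2\leq\rho^2$, and
let $g$ be odd. Form $g$ independent averages, each of $w$ independent
copies of $\xi$, and take the medians of their real and imaginary parts.
The resulting complex number is within $6\rho/\sqrt w$ of $\E\xi$, except
with probability at most $2^{-g}$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, an average errs by more than $4\rho/\sqrt w$
with probability at most $1/16$. A majority do so with probability at
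most $2^g16^{-g/2}=2^{-g}$. Otherwise each median errs by at most
$4\rho/\sqrt w$, and $4\sqrt2<6$.
\end{proof}

The following is the matrix Chernoff inequality
\cite[Theorem~1.1]{Tro12} with relative deviation $1/2$.

\begin{proposition}[Matrix Chernoff bound]\label{prop:chernoff}
Let $y_1,\dots,y_m$ be independent random vectors in $\C^q$ with
$\norm{y_i}_2^2=q$ and $\E y_iy_i^*=I$. All eigenvalues of
$\frac1m\sum_iy_iy_i^*$ lie in $[1/2,3/2]$, except with probability at
most $2q\,e^{-m/(10q)}$.
\end{proposition}

\section{Prefixes and the average-magnitude statistic}
\label{sec:projections}

Identify a frequency with its $n$ bits, listed one coordinate after
another and starting from the least significant bit of each. A string
$v\in\{0,1\}^\ell$ defines a character $\chi_v$ after padding with zeros.
Write $\ell=pa+q$ with $0\leq q<a$, and let $e_1,\dots,e_d$ be the
coordinate vectors. Let $Z_\ell\leq G$ be generated by $e_1,\dots,e_p$
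and, if $q>0$, by $2^{a-q}e_{p+1}$. Then $|Z_\ell|=2^\ell$ and $Z_n=G$.

The values of $\chi_f$ on these generators determine, and are determined
by, the first $\ell$ bits of $f$. Hence $\chi_f=\chi_v$ on $Z_\ell$ when
$v\in\{0,1\}^\ell$ is a prefix of $f$, and the $2^\ell$ strings of length
$\ell$ give each character of $Z_\ell$ exactly once. For a signal $R$ and
$v\in\{0,1\}^\ell$, define
\[
  h_v(t)=\E_{z\in Z_\ell}R(t+z)\conj{\chi_v(z)},\qquad
  F_v=\E_{t\in G}|h_v(t)|.
\]

\begin{proposition}\label{prop:statistic}
If $v\in\{0,1\}^\ell$ is a prefix of $f$, then $|\Rhat(f)|\leq F_v$, with
equality when $\ell=n$. Moreover,
$\sum_{v\in\{0,1\}^\ell}F_v^2\leq\norm R^2$ for every $\ell$.
\end{proposition}

\begin{proof}
For independent uniform $t\in G$ and $z\in Z_\ell$, the point $t+z$ is
uniform in $G$. Thus $\Rhat(f)=\E_th_v(t)\conj{\chi_f(t)}$, which gives
the first inequality. When $\ell=n$, we have
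$h_f(t)=\Rhat(f)\chi_f(t)$. Finally, Parseval's identity on $Z_\ell$
gives $\sum_v|h_v(t)|^2=\E_z|R(t+z)|^2$. Average over $t$ and use
$F_v^2\leq\E_t|h_v(t)|^2$.
\end{proof}

\section{Random-threshold test and block locator}\label{sec:locator}

Fix an integer $2\leq s\leq N$. Let $K$ be the least power of two with
$K\geq2^{20}s$, and set
\[
  b=\ceil{\tfrac14\log(sn)},\qquad
  J=\ceil{n/b},\qquad
  r=b+\ceil{\log(100nK^2)}.
\]
Then $r=O(b)$, and $b=O(n)$ because $s\leq N$. Consequently,
\begin{equation}\label{eq:parameters}
  Jr=O(n),\qquad 2^b\leq2(sn)^{1/4}.
\end{equation}
For $0\leq j\leq J$, the \emph{nodes of level $j$} are the strings of
length $\ell_j=\min\{jb,n\}$. The \emph{children} of a node are its at
most $2^b$ extensions at the next level.

\subsection{Testing against a random threshold}

\begin{definition}[Probe]
A \emph{probe} is drawn as follows. Choose $u$ uniformly from
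$\{i/(4K):1\leq i\leq4K\}$ and, independently, $t$ uniformly from $G$.
For each level $1\leq j\leq J$, choose three groups of $\ceil{1/u}$
offsets, all independent and uniform in $Z_{\ell_j}$. The \emph{points}
of the probe are the sums $t+z$, where $z$ runs over the offsets.
\end{definition}

Now let $R$ be a signal, $T>0$ a threshold, and $1\leq\kappa\leq K$ an
integer. Put $\lambda=4\kappa T$. For a node $v$ of level $j\geq1$,
average $R(t+z)\conj{\chi_v(z)}$ over each of the three groups of that
level. The probe \emph{votes for $v$} if at least two of these three
means have modulus at least $2\lambda u$.

\begin{lemma}[Probability of a vote]\label{lem:vote}
If $\norm R^2\leq\kappa T^2$, then the probability $p_v$ that a probe
votes for $v$ satisfies
\[
  \frac{F_v}{3T}-2\leq4\kappa p_v\leq\frac{F_v}T+1.
\]
\end{lemma}

\begin{proof}
Write $h=h_v$ and $\nu(t)=\E_{z\in Z_{\ell_j}}|R(t+z)|^2/\lambda^2$. Then
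\[
  |h(t)|^2/\lambda^2\leq\nu(t),\qquad
  \E_t\nu(t)=\norm R^2/\lambda^2\leq1/(16\kappa).
\]
Call the probe \emph{bad} if at least two of its three means are at
distance at least $\lambda u$ from $h(t)$. Given $t$ and $u$, the means
are independent, with expectation $h(t)$ and variance at most
$u\lambda^2\nu(t)$. By Chebyshev's inequality, each is that far from
$h(t)$ with probability at most $\nu(t)/u$. The probe is therefore bad
with conditional probability at most $\min\{1,3\nu(t)^2/u^2\}$. This
bound is nonincreasing in $u$, so its average over the grid is at most
its integral. Hence
\[
  \Pr[\text{bad}]
  \leq\E_t\int_0^\infty\min\Bigl\{1,\frac{3\nu(t)^2}{u^2}\Bigr\}\,du
  =2\sqrt3\,\E_t\nu(t)\leq\frac{0.9}{4\kappa}.
\]

A probe that is not bad has two means within $\lambda u$ of $h(t)$. It
votes for $v$ if $|h(t)|\geq3\lambda u$. Since any two pairs among three
means overlap, it votes for $v$ only if $|h(t)|\geq\lambda u$. For every
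$x\geq0$,
\[
  x-x^2-\frac1{4K}\leq\min\{1,x\}-\frac1{4K}\leq\Pr[u\leq x]\leq x.
\]
Apply this with $x=|h(t)|/\lambda$ and with $x=|h(t)|/(3\lambda)$, and
average over $t$, to get
\[
  \frac{F_v}{3\lambda}-\frac1{144\kappa}-\frac1{4K}-\frac{0.9}{4\kappa}
  \leq p_v\leq\frac{F_v}\lambda+\frac{0.9}{4\kappa}.
\]
Multiply by $4\kappa$, and use $\kappa\leq K$ and
$\frac1{36}+1+0.9<2$.
\end{proof}

\subsection{The locator}

The procedure $\textsc{Locate}(R,T,\kappa)$ uses $4\kappa r$ independent
probes. It starts from the set $L_0$ containing only the empty string.
For $j=1,\dots,J$, it lets $L_j$ be the set of children of nodes in
$L_{j-1}$ that receive at least $4r$ votes, and it aborts if
$|L_j|>\kappa$. It returns $L_J\subseteq G$. A call \emph{succeeds} if it
does not abort and
\[
  \{f:|\Rhat(f)|\geq30T\}\subseteq L_J\subseteq\{f:|\Rhat(f)|>T\}.
\]

\begin{proposition}[Locator]\label{prop:locator}
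If $\norm R^2\leq\kappa T^2$, then $\textsc{Locate}(R,T,\kappa)$ succeeds
with probability at least $1-1/(100K)$.
\end{proposition}

\begin{proof}
The number of votes for a fixed node $v$ is binomial with mean
$4\kappa rp_v$. By Lemma~\ref{lem:vote}, this mean is at most $2r$ if
$F_v\leq T$ and at least $8r$ if $F_v\geq30T$. Call $v$ \emph{misjudged}
if it gets at least $4r$ votes in the first case, or fewer than $4r$ in
the second. By Lemma~\ref{lem:binomial}, this has probability at most
$2^{-r}$.

Let $A_0=L_0$, and for $j\geq1$ let $A_j$ be the set of nodes of level
$j$ with $F_v>T$. These sets do not depend on the probes, and
$|A_j|\leq\kappa$ by Proposition~\ref{prop:statistic}. The nodes of
$A_0,\dots,A_{J-1}$ have at most $nK2^b$ children in total. Except with
probability $nK2^{b-r}\leq1/(100K)$, none of these children is misjudged.

In that event, induction on $j$ shows that $L_j\subseteq A_j$, so there
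is no abort. By Proposition~\ref{prop:statistic}, the same induction
shows that $L_j$ contains the level-$j$ prefix of every $f$ with
$|\Rhat(f)|\geq30T$. At the last level, $F_f=|\Rhat(f)|$.
\end{proof}

\section{A least-squares bound on the residual norm}\label{sec:ls}

In this section and the next, $\tau\geq0$ is a known number such that
\begin{equation}\label{eq:promise}
  \sigma_s(\Xhat)_2^2\leq s\tau^2.
\end{equation}
Put $\eta=\sqrt{2s}\,\tau$ and $\Omega=\{f:|\Xhat(f)|>\tau\}$. Apart from
the $s$ largest coefficients, at most $s$ exceed $\tau$ in modulus (none
do if $\tau=0$). Those of the $s$ largest that lie outside $\Omega$ have
total energy at most $s\tau^2$. Therefore
\[
  |\Omega|\leq2s,\qquad\norm{X-X_\Omega}\leq\eta.
\]

Let $U$ be a list of $m=20s\ceil{\log(400s)}$ independent uniform points
of $G$, and write $\norm R_U=(\frac1m\sum_{t\in U}|R(t)|^2)^{1/2}$. For
$S\subseteq G$, let $P_S$ minimize $\norm{X-P}_U$ over $P\in V_S$, and
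set
\[
  M_S=2\norm{X-P_S}_U+11\eta.
\]

\begin{lemma}[Residual norm bound]\label{lem:ls}
With probability at least $0.95$, the following holds for all
$S\subseteq\Omega$ at once: the minimizer $P_S$ is unique, and
\[
  \norm{X-P_S}\leq M_S\leq4\norm{X_{\Omega\setminus S}}+21\eta.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:chernoff} to the vectors
$(\conj{\chi_f(t)})_{f\in\Omega}$ for $t\in U$. Except with probability
$4se^{-m/(20s)}\leq0.01$, we get
\[
  \tfrac12\norm P\leq\norm P_U\leq2\norm P
  \qquad\text{for all }P\in V_\Omega.
\]
(This is trivial if $\Omega$ is empty.) Since
$\E\norm{X-X_\Omega}_U^2\leq\eta^2$, Markov's inequality gives
$\norm{X-X_\Omega}_U\leq5\eta$, except with probability $0.04$. Assume
both events, and let $S\subseteq\Omega$. Then $\norm\cdot_U$ is a
Euclidean norm on $V_S$, so $P_S$ is unique, and
\[
  \norm{X-P_S}\leq2\norm{X_\Omega-P_S}_U+\eta
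  \leq2\norm{X-P_S}_U+11\eta=M_S.
\]
For the upper bound on $M_S$, minimality gives
$\norm{X-P_S}_U\leq\norm{X-X_S}_U
 \leq2\norm{X_{\Omega\setminus S}}+5\eta$.
\end{proof}

\section{Coordinatewise recovery}\label{sec:recovery}

\begin{theorem}[Recovery from a tail bound]\label{thm:coordinate}
Let $2\leq s\leq N$ and $\tau\geq0$ satisfy \eqref{eq:promise}. Given $s$
and $\tau$, a randomized nonadaptive algorithm returns a vector $Y$ with
at most $2s$ nonzero coordinates such that
$\norm{\Xhat-Y}_\infty\leq60\tau$ with probability at least $9/10$. Every
execution makes at most $\min\{N,O(sn\log s)\}$ queries and performs
$O((s^3+(sn)^{9/4})\log s)$ operations.
\end{theorem}

\subsection{The algorithm}

Set $g=2\ceil{\log(200s)}+1$ and $Q=1200KrJ(4+\log K)$. By
\eqref{eq:parameters}, $Q=O(sn\log s)$. Whenever the algorithm or the
locator aborts, the output is $Y=0$.

\begin{enumerate}
\item Independently draw the list $U$, a sequence of $4Kr$ probes, and
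  $g$ groups of $1800s$ uniform points of $G$. Draw the numbers $u$ of
  the probes first, and abort if the probes would have more than $Q$
  points in total. Query $X$ once at each distinct point.
\item Set $S\gets\varnothing$ and $T\gets M_\varnothing$.
\item While $T>\tau$, perform the following \emph{round}.
  \begin{enumerate}
  \item Set $\kappa\gets\ceil{M_S^2/T^2}$ and take the next $4\kappa r$
    unread probes. Abort if too few remain.
  \item Using these probes, set
    $S\gets S\cup\textsc{Locate}(X-P_S,T,\kappa)$. Abort if $|S|>2s$ or
    if the new fit $P_S$ is not unique.
  \item Set $T\gets\min\{T/2,M_S\}$.
  \end{enumerate}
\item Let $R=X-P_S$. For each $f\in S$, use the $g$ groups to compute the
  median-of-means estimate of $\Rhat(f)=\E_tR(t)\conj{\chi_f(t)}$, and
  add $\hat P_S(f)$ to obtain $Y(f)$. Set $Y=0$ outside $S$.
\end{enumerate}

All queries are made in step~1, so the algorithm is nonadaptive. Each
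round starts with $0<T\leq M_S$, so $\kappa\geq1$. As there are only
$4Kr$ probes, the values of $\kappa$ passed to the locator sum to at most
$K$. In particular, no execution makes more than $K$ calls.

\subsection{Support identification}

\begin{lemma}[Progress until the first failure]\label{lem:invariant}
Assume the event of Lemma~\ref{lem:ls}. As long as all calls to the
locator have succeeded, step~3 does not abort, and at each test of the
loop condition
\begin{equation}\label{eq:invariant}
  S\subseteq\Omega,\qquad|\Xhat(f)|\leq60T\quad\text{for all }f\notin S.
\end{equation}
\end{lemma}

\begin{proof}
Outside $S$, the residual $X-P_S$ has the same coefficients as $X$. When
$S\subseteq\Omega$, Lemma~\ref{lem:ls} therefore gives
$|\Xhat(f)|\leq M_S$ for all $f\notin S$. This proves
\eqref{eq:invariant} at the start.

Suppose that \eqref{eq:invariant} holds and the next call succeeds. Each
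new frequency has $|\Xhat(f)|>T>\tau$, so the enlarged set $S$ still lies
in $\Omega$, and step~3(b) does not abort. Every $f$ outside the enlarged
set has both $|\Xhat(f)|<30T$ and $|\Xhat(f)|\leq M_S$. Hence
$|\Xhat(f)|\leq60\min\{T/2,M_S\}$, and \eqref{eq:invariant} is preserved.

It remains to show that the probes do not run out. Let $S_i$, $T_i$, and
$\kappa_i$ be the values in step~3(a) of the rounds entered so far,
including the current one. Since $T_{i+1}\leq T_i/2$,
\begin{equation}\label{eq:geometric}
  \sum_{i:\,T_i\geq x}\frac{x^2}{T_i^2}\leq\frac43
  \qquad\text{for every }x\geq0.
\end{equation}
By Lemma~\ref{lem:ls} and $\eta^2=2s\tau^2$,
\[
  \kappa_i\leq\frac{2M_{S_i}^2}{T_i^2}
  \leq64\sum_{f\in\Omega\setminus S_i}\frac{|\Xhat(f)|^2}{T_i^2}
    +3528s\,\frac{\tau^2}{T_i^2}.
\]
Sum over $i$. By \eqref{eq:invariant}, a frequency $f\in\Omega$ appears
only in rounds with $T_i\geq|\Xhat(f)|/60$. Applying
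\eqref{eq:geometric} with $x=|\Xhat(f)|/60$ and with $x=\tau$ gives
\[
  \sum_i\kappa_i\leq\frac43\bigl(64\cdot60^2\cdot2s+3528s\bigr)
  <2^{20}s\leq K.\qedhere
\]
\end{proof}

\subsection{Correctness and cost}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
\emph{Correctness.}
We have $\E\ceil{1/u}\leq1+\sum_{i=1}^{4K}1/i\leq4+\log K$. The expected
number of probe points is thus at most $Q/100$, and step~1 aborts with
probability at most $0.01$. We analyze the algorithm with this check
removed and add $0.01$ to its failure probability.

Fix a list $U$ in the event of Lemma~\ref{lem:ls}. Consider the $i$th
call to the locator, and condition on the probes read by the earlier
calls. They determine the arguments of this call and which probes it
reads. Those probes are unread, so they are still independent and have
their original distribution. If the earlier calls succeeded, then
$S\subseteq\Omega$ by Lemma~\ref{lem:invariant}, and so
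$\norm{X-P_S}^2\leq M_S^2\leq\kappa T^2$. By
Proposition~\ref{prop:locator}, the $i$th call is therefore the first to
fail with probability at most $1/(100K)$. There are at most $K$ calls, so
all succeed except with probability $0.01$.

Suppose that they do. By Lemma~\ref{lem:invariant}, the loop does not
abort, so it ends with $T\leq\tau$. Then \eqref{eq:invariant} gives
$|\Xhat(f)|\leq60\tau$ for every $f\notin S$, which is the required bound
outside $S$. It also gives $\norm{X_{\Omega\setminus S}}\leq60\eta$, and
hence $\norm R\leq261\eta$ by Lemma~\ref{lem:ls}. The points used in
step~4 are independent of $S$ and $R$. By Lemma~\ref{lem:median}, except
with probability $2s\cdot2^{-g}\leq0.01$, every $f\in S$ has
\[
  |Y(f)-\Xhat(f)|\leq\frac{6\cdot261\eta}{\sqrt{1800s}}\leq60\tau.
\]
The total failure probability is at most $0.01+0.05+0.01+0.01<0.1$.

\emph{Cost.}
Step~1 lists at most $m+Q+1800sg=O(sn\log s)$ points, of which at most
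$N$ are distinct. Generating them and sorting them to find repetitions
takes $O(sn^2\log s\log(sn))$ operations.

Each listed probe point is used in at most one round, and at one level of
that round. Evaluating the residual there costs $O(sn)$. The point then
serves at most $K2^b$ nodes, at cost $O(n)$ each. By
\eqref{eq:parameters}, all calls to the locator together cost
\[
  O(Q\cdot K2^b\cdot n)=O\bigl((sn)^{9/4}\log s\bigr).
\]
They return at most $K$ frequencies in total, and merging these into $S$
costs $O(s^2n)$. The updates of $T$ and $\kappa$ cost $O(\log K)$ per
round, since a ratio above $K$ causes an abort and need not be rounded.

To maintain the fit, keep a basis of $V_S$ that is orthonormal for
$\norm\cdot_U$, storing each element by its Fourier coefficients and by
its values on $U$. When a character is added, one Gram--Schmidt step
either detects that the fit is not unique or extends the basis. This step
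and the updates of $P_S$ and $M_S$ take $O(m(s+n))$ operations. At most
$2s$ characters are added, for a total of $O((s^3+s^2n)\log s)$. Finally,
step~4 costs $O(s^2n\log s)$. All these bounds hold on every execution,
and their sum is $O((s^3+(sn)^{9/4})\log s)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The passage from a coordinatewise bound to an $\ell_2$ bound is standard;
compare \cite[Section~8.2]{CL26}.

\begin{lemma}[Hard thresholding]\label{lem:threshold}
If $\norm{\Xhat-Y}_\infty\leq\Delta$, then
\[
  \norm{\Xhat-\HT_k(Y)}_2^2
  \leq k\Delta^2+\bigl(\sigma_k(\Xhat)_2+2\sqrt k\,\Delta\bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $I$ and $I^*$ be the sets of $k$ coordinates that $\HT_k$ keeps in
$Y$ and in $\Xhat$. The squared error on $I$ is at most $k\Delta^2$.
Match each $f\in I^*\setminus I$ with a distinct
$f'\in I\setminus I^*$. Since $|Y(f)|\leq|Y(f')|$, we have
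$|\Xhat(f)|\leq|\Xhat(f')|+2\Delta$. After a rearrangement, the moduli of
$\Xhat$ outside $I$ are thus bounded by its moduli outside $I^*$, with at
most $k$ of the latter increased by $2\Delta$. By the triangle
inequality, the error outside $I$ has norm at most
$\sigma_k(\Xhat)_2+2\sqrt k\,\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  s=\min\bigl\{N,\ceil{(300c/\eps)^2k}\bigr\},\qquad
  \tau=\frac{\eps B}{300c\sqrt k}.
\]
Then $2\leq k\leq s\leq N$. If $s=N$, the left side of
\eqref{eq:promise} is zero. Otherwise
$\sigma_s(\Xhat)_2^2\leq\sigma^2\leq B^2\leq s\tau^2$. So
Theorem~\ref{thm:coordinate} applies. Let $\Xpre$ be its output, which
has at most $2s=O(k/\eps^2)$ nonzero coordinates. Since $B\leq c\sigma$,
with probability at least $9/10$ we have
\[
  \norm{\Xhat-\Xpre}_\infty\leq60\tau\leq\frac{\eps\sigma}{5\sqrt k}.
\]
On this event, Lemma~\ref{lem:threshold} gives
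\[
  \norm{\Xhat-\HT_k(\Xpre)}_2^2
  \leq\Bigl(\frac{\eps^2}{25}+\Bigl(1+\frac{2\eps}5\Bigr)^2\Bigr)\sigma^2
  =\Bigl(1+\frac{4\eps}5+\frac{\eps^2}5\Bigr)\sigma^2
  \leq(1+\eps)\sigma^2.
\]
Computing $\HT_k(\Xpre)$ requires sorting at most $2s$ entries. The query
and operation bounds now follow from Theorem~\ref{thm:coordinate}, with
$s=O(k/\eps^2)$ and $\log s=O(\log(k/\eps))$.
\end{proof}

\end{document}
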